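\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\newcommand{\Om}{\overline{\Omega}}
\newcommand{\Leb}{\mathcal{L}^N}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\st}{\,:\,}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
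\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\title{Adversarial training and mean curvature flow through singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bungert, Laux, and Stinson introduced an iterative form of adversarial training for binary classification. They showed that, in a convex domain, it approximates a weighted mean curvature flow as long as this flow is smooth and does not meet the boundary. We prove that the scheme converges for all times to the level set flow with Neumann boundary condition. The initial classifier and the choice of minimizers are arbitrary, and the domain may be any bounded Lipschitz domain of positive reach. For sufficiently regular densities and adversarial budget $\eps$, the error in the level is $O(\sqrt{\eps|\log\eps|})$, and an example shows that it is in general not $o(\sqrt\eps)$. For smooth flows we obtain the optimal rate $O(\eps)$ in every bounded domain. The main tool is a quantitative avoidance principle between the discrete and the continuous evolution.

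\medskip\noindent
\textbf{Keywords:} mean curvature flow, adversarial training, minimizing movements, viscosity solutions, Neumann boundary condition, convergence rates

\noindent
\textbf{AMS subject classifications:} 35D40, 49J45, 53E10, 65M15, 68T05
\end{abstract}

\section{Introduction}

Adversarial training \cite{madry} protects a classifier against perturbations of its input by minimizing the worst loss over a ball of radius $\eps$ around each data point. The radius is called the \emph{adversarial budget}. For two classes and the $0$-$1$ loss, Bungert, Garc\'ia Trillos, and Murray \cite{BGM} rewrote this problem as
\begin{equation}\label{eq:AT}
\inf_{A}\ \mathbb E_{(x,y)\sim\mu}\big[|\one_A(x)-y|\big]+\eps\Per_\eps(A),
\end{equation}
where $\mu$ is the data distribution and $\Per_\eps$ is a nonlocal perimeter. This functional Gamma-converges to a weighted perimeter as $\eps\to0$ \cite{BS}, and smooth solutions of \eqref{eq:AT} move to first order in $\eps$ by a curvature law \cite{GM}.

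Bungert, Laux, and Stinson \cite{BLS} turned \eqref{eq:AT} into a minimizing movements scheme of the type of \cite{ATW,LS,Chambolle}, in which $\eps$ is both the time step and the range of the nonlocality. They proved convergence to a weighted mean curvature flow when the domain is convex and the initial classifier is smooth and compactly contained in it. Their theorem holds up to the first time at which the flow becomes singular or reaches the boundary, and it gives no rate. In \cite[Section 2.2]{BLS} they leave open whether convexity can be dropped, whether the scheme produces viscosity solutions, and how boundary conditions can be treated.

The \textbf{main contribution} of this paper is to answer these three questions and to give a nearly optimal error bound. Theorem~\ref{thm:main} states that every sequence of minimizers, started from any set, lies for all times between the superlevel sets at heights $\pm C\sqrt{\eps|\log\eps|}$ of the viscosity solution of the Neumann problem, provided the densities are regular enough. It covers all bounded convex domains, such as the cube, and all bounded $C^{1,1}$ domains. The power of $\eps$ cannot be improved (Proposition~\ref{prop:lower}). We have not been able to remove the logarithm. In the smooth regime of \cite{BLS}, Theorem~\ref{thm:classical} removes every hypothesis on the bounded domain and gives a first-order rate.

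For the \emph{local} perimeter, convergence of minimizing movements to the level set flow of \cite{CGG,ES} is well understood. We refer to \cite{Chambolle}, to \cite{CDM} for inhomogeneous energies, and to \cite{EG,EJ} for contact angle conditions in smooth convex and nonconvex domains. For Minkowski-type perimeters in $\R^N$ with constant density, Anastasi, Cagnetti, and Morini \cite{ACM} recently obtained the local flow by sending first the time step and then the interaction range to zero. These are qualitative results. Rates are known for thresholding-type schemes while the flow is smooth \cite{Ishii,IK}, and for a finite difference scheme for the regularized level set equation \cite{Deckelnick}. We know of no earlier rate through singularities for a scheme of Almgren--Taylor--Wang type, even with the local perimeter.

The \textbf{main challenge} is that neither evolution is regular. In particular, the iterates are not known to satisfy density estimates. We therefore work with their closed supports and prove a curvature inequality at every point at which a support can be touched from outside. We then study the distance between the $k$-th iterate and the continuous flow at an independent time $s$. At distances of order $\sqrt\eps$, the curvatures at the closest points can be of order $\eps^{-1/2}$, so the consistency error is not small. However, the distance between two curved fronts grows by an additional term which is quadratic in the curvature. This term absorbs the error caused by the nonlocality. What remains of it allows an exponential change of unknown which makes the inequality in $(k,s)$ linear, and the Poisson distribution then provides an explicit barrier.

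Several ingredients are adapted from earlier work. The Jacobian expression for the first variation of $\Per_\eps$ comes from \cite{CMP,BLS}, and Lemma~\ref{lem:ball} plays the role of the cone estimate in \cite{BLS}. Avoidance as a way to study weak flows is due to Ilmanen \cite{Ilmanen}. Weighting the distance in order to handle a nonconvex boundary goes back to the comparison proofs in \cite{GS,Barles}; see \cite{BH} for a recent quantitative avoidance principle for free boundary flows. Inequalities in two time variables are classical for implicit Euler schemes \cite{CL,CE}.

\textbf{Organization of the paper.}
Section~\ref{sec:setting} describes the scheme and the limit problem and contains the main results. In Section~\ref{sec:minimizers} we study a single step of the scheme. Section~\ref{sec:convergence} proves consistency and the avoidance principle, deduces the two convergence theorems, and ends with the lower bound.

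\textbf{Notation.}
Throughout, $\Omega\subset\R^N$ is a bounded domain, $B(x,r)$ is an open ball, and $\Leb$ is the Lebesgue measure. For a Borel set $E\subset\Omega$ we write $E^c:=\Omega\setminus E$, and $\spt E\subset\Om$ is the closed support of the restriction of $\Leb$ to $E$. Thus $\spt E\cup\spt E^c=\Om$. Classifiers are identified when they agree almost everywhere, and inclusions involving them hold up to null sets. For a matrix $M$ we put $M[h]:=Mh\cdot h$ and denote by $|M|$ and $\|M\|$ the operator and the Frobenius norm. For $p\ne0$ we let $P_p:=I-p\otimes p/|p|^2$. The time slices of $F\subset\Om\times[0,\infty)$ are $F(t)$. Minima over the empty set are $+\infty$. Unless stated otherwise, the constants $c,C>0$ depend only on $\Omega$ and the densities and may change from line to line.

\section{From adversarial training to the level set flow}\label{sec:setting}

Let $\mu$ be a probability measure on $\Omega\times\{0,1\}$. We identify the measures $\rho_i:=\mu(\cdot\times\{i\})$ and $\rho:=\rho_0+\rho_1$ with their Lebesgue densities. For $x\in\Om$ let $\Nor(x)$ be the set of unit vectors $n$ such that, for some $r>0$, the point $x$ is a nearest point of $\Om$ to $x+rn$. The following two assumptions are in force everywhere except in Theorem~\ref{thm:classical}.

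\begin{assumption}[The domain]\label{ass:domain}
The domain $\Omega$ is Lipschitz, and there is $r_0>0$ with
\begin{equation}\label{eq:reach}
(y-x)\cdot n\le\frac{|y-x|^2}{2r_0}\qquad\text{for all }x,y\in\Om,\ n\in\Nor(x).
\end{equation}
\end{assumption}

Condition \eqref{eq:reach} says that $\Om$ has positive reach \cite{Federer}. It holds for convex domains and for $C^{1,1}$ domains. It implies that $\Nor$ has a closed graph and that $\Nor(x)\ne\emptyset$ exactly when $x\in\partial\Omega$.

\begin{assumption}[The densities]\label{ass:densities}
The densities $\rho_0,\rho_1$ are restrictions of nonnegative functions in $C^1_c(\R^N)$, for which we use the same symbols. Moreover, $\rho>0$ on $\Om$ and
\begin{equation}\label{eq:semiconcave}
(\nabla\log\rho(x)-\nabla\log\rho(y))\cdot(x-y)\le C|x-y|^2\qquad\text{for all }x,y\in\Om.
\end{equation}
\end{assumption}

Condition \eqref{eq:semiconcave} holds if $\nabla\rho$ is Lipschitz, and also if $\rho$ is log-concave. We set
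\begin{equation}\label{eq:delta}
\omega(\eps):=\eps+\max_{i=0,1}\sup_{|x-y|\le\eps}|\nabla\rho_i(x)-\nabla\rho_i(y)|,\qquad
\delta_\eps:=\sqrt{\eps|\log\eps|}+\omega(\eps).
\end{equation}
Then $\delta_\eps\to0$ as $\eps\to0$. If the gradients of the densities are $\frac12$-H\"older continuous, then $\delta_\eps=O(\sqrt{\eps|\log\eps|})$.

\subsection{The minimizing movements scheme}

For a Borel set $E\subset\Omega$ let
\[
E^+:=\{x\in\Omega\st\Leb(B(x,\eps)\cap E)>0\},\qquad E^-:=\Omega\setminus(E^c)^+.
\]
The perimeter in \eqref{eq:AT} is given by
\begin{equation}\label{eq:per}
\eps\Per_\eps(E)=\rho_0(E^+)-\rho_0(E)+\rho_1(E)-\rho_1(E^-).
\end{equation}
The signed distance $d_E:=\dist(\cdot,\spt E^c)-\dist(\cdot,\spt E)$ is the function called $\operatorname{sdist}(\cdot,E^c)$ in \cite{BLS}.

\begin{definition}[Discrete flows]\label{def:flow}
A \emph{discrete flow} with budget $\eps$ is a sequence of Borel sets $A_k\subset\Omega$, $k\ge0$, with
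\begin{equation}\label{eq:scheme}
A_k\in\argmin_E\ \int_\Omega|\one_E-\one_{A_{k-1}}|\,\frac{|d_{A_{k-1}}|}{\eps}\de\rho+\Per_\eps(E),\qquad k\ge1.
\end{equation}
If $A_{k-1}$ or its complement is null, we put $A_k:=A_{k-1}$. We write $K_k:=\spt A_k$, and $A_\eps(t):=A_k$ for $t\in[k\eps,(k+1)\eps)$.
\end{definition}

By \cite[Sections 4.1 and 4.2]{BLS}, the convex selection scheme studied there produces a minimizer in \eqref{eq:scheme}. Hence discrete flows exist for every $A_0$, and our results apply in particular to that selection. Since $d_{A_{k-1}}$ is nonnegative on $A_{k-1}$ and nonpositive on its complement, \eqref{eq:scheme} says that $A_k$ minimizes
\begin{equation}\label{eq:energy}
E\mapsto\eps\Per_\eps(E)-\int_Ed_{A_{k-1}}\de\rho.
\end{equation}
The complements $(A_k^c)$ form a discrete flow for the problem with $\rho_0$ and $\rho_1$ interchanged. Our hypotheses are symmetric in the two densities, so every statement about discrete flows also applies to their complements.

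\subsection{The limit problem}

The limiting law is $V=H+\nabla\log\rho\cdot\nu$, where $\nu$ is the outer normal of the evolving set, $V$ is the inward velocity, and $H$ is the mean curvature, positive for balls. The interface should meet $\partial\Omega$ at a right angle. In level set form this reads
\begin{equation}\label{eq:PDE}
\partial_tu=\Ham(x,\nabla u,\nabla^2u)\ \text{ in }\Omega\times(0,\infty),\qquad
\nabla u\cdot n=0\ \text{ on }\partial\Omega\times(0,\infty),
\end{equation}
with $\Ham(x,p,X):=\tr(P_pX)+\nabla\log\rho(x)\cdot p$ for $p\ne0$. We extend $\Ham$ upper semicontinuously by $\Ham(x,0,X):=\max_{|e|=1}\tr(P_eX)$.

\begin{definition}[Viscosity solutions]\label{def:visc}
A function $\phi\in C^2(\R^{N+1})$ is \emph{admissible} at $(x,t)\in\Om\times(0,\infty)$ if $\nabla\phi(x,t)\cdot n>0$ for all $n\in\Nor(x)$. Consider the inequality
\begin{equation}\label{eq:sub}
\partial_t\phi\le\Ham(x,\nabla\phi,\nabla^2\phi)\qquad\text{at }(x,t).
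\end{equation}
An upper semicontinuous function $u:\Om\times[0,\infty)\to\R$ is a \emph{subsolution} of \eqref{eq:PDE} if \eqref{eq:sub} holds whenever $\phi$ is admissible at $(x,t)$ and $u-\phi$ has a local maximum there. It is a \emph{viscosity solution} if both $u$ and $-u$ are subsolutions. A closed set $F\subset\Om\times[0,\infty)$ is a \emph{set subsolution} if \eqref{eq:sub} holds whenever $\phi$ is admissible at $(x,t)\in F$ and $\phi|_F$ has a local minimum there.
\end{definition}

Admissibility is no restriction for $x\in\Omega$. For smooth domains this is the usual notion of solution \cite{CIL,GS}. Since $\Nor$ has a closed graph, admissibility is preserved under small changes of $(x,t)$ and $\nabla\phi$. As usual, it suffices to test with strict extrema.

\subsection{Main results}

\begin{theorem}[Main theorem]\label{thm:main}
Let Assumptions~\ref{ass:domain} and~\ref{ass:densities} hold and let $u_0:\Om\to\R$ be Lipschitz. Then \eqref{eq:PDE} has exactly one viscosity solution $u$ with $u(\cdot,0)=u_0$.

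For every $T>0$ there are $C,\eps_0>0$, depending only on $\Omega$, the densities, $T$, and $\Lip(u_0)$, with the following property. If $0<\eps\le\eps_0$, then every discrete flow with $\{u_0>0\}\subset A_0\subset\{u_0\ge0\}$ satisfies
\begin{equation}\label{eq:main}
\{u(\cdot,t)>C\delta_\eps\}\subset A_\eps(t)\subset\{u(\cdot,t)>-C\delta_\eps\}\qquad\text{for all }t\in[0,T].
\end{equation}
\end{theorem}

With $u_0=\rho_1-\rho_0$, the sets $A_0$ in the theorem are exactly the Bayes classifiers. Any Borel set with $0<\Leb(A_0)<\Leb(\Omega)$ is covered by the choice $u_0=d_{A_0}$. If the zero level set does not fatten, \eqref{eq:main} identifies the limit.

\begin{corollary}[Convergence of the classifiers]\label{cor:conv}
In the setting of Theorem~\ref{thm:main}, let $J\subset[0,\infty)$ be compact. If $\Leb(\{u(\cdot,t)=0\})=0$ for all $t\in J$, then
\[
\lim_{\eps\to0}\ \sup_{t\in J}\ \Leb\big(A_\eps(t)\triangle\{u(\cdot,t)>0\}\big)=0.
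\]
If $\{u(\cdot,t)\ge0\}$ is nonempty and equals the closure of $\{u(\cdot,t)>0\}$, then $\spt A_\eps(t)$ converges to it in the Hausdorff distance.
\end{corollary}

\begin{proof}
The symmetric difference is contained in $\{|u(\cdot,t)|\le C\delta_\eps\}$. The functions $t\mapsto\Leb(\{|u(\cdot,t)|\le\delta\})$ are upper semicontinuous and decrease to zero on $J$ as $\delta\downarrow0$. By Dini's theorem they do so uniformly. For the second claim, $\spt A_\eps(t)$ lies between $\{u(\cdot,t)>C\delta_\eps\}$ and $\{u(\cdot,t)\ge-C\delta_\eps\}$, and both sets converge to $\{u(\cdot,t)\ge0\}$.
\end{proof}

\begin{proposition}[Lower bound]\label{prop:lower}
Let $\Omega=(0,1)^N$ and $\rho_0=\rho_1=\frac12$ on $\Omega$. There is a Bayes classifier $A_0$ such that, with $u_0=d_{A_0}$, the following holds for every $T>0$ and all sufficiently small $\eps$. For every discrete flow starting from $A_0$ and all $t\in[\eps,T]$, the set $\{u(\cdot,t)>\sqrt\eps/16\}\setminus A_\eps(t)$ has positive measure.
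\end{proposition}

Our second theorem concerns the regime of \cite{BLS}. Let $A(t)\subset\subset\Omega$, $t\in[0,T]$, be open sets, and let $d(\cdot,t)$ be their signed distance functions in $\R^N$, positive inside. We call $A(t)$ a \emph{classical flow} if $d$ is continuous, is $C^2$ in space and $C^1$ in time near a compact tube $U=\{|d|\le4r\}\subset\Omega\times[0,T]$ with $r>0$, and satisfies $\partial_td=\Delta d+\nabla\log\rho\cdot\nabla d$ on $\{d=0\}$. Let $\omega_U(\eps)$ be the sum of $\eps$ and the moduli of continuity at scale $\eps$ of $\nabla\rho_0$, $\nabla\rho_1$, and $\partial_td$ on $U$.

\begin{theorem}[Classical flows in arbitrary domains]\label{thm:classical}
Let $\Omega$ be any bounded domain. Let $\rho_0,\rho_1\in C^1(\Omega)$, let $\rho$ be bounded above and below by positive constants, and let $\nabla\rho$ be locally Lipschitz. For every classical flow $A(t)$, $t\in[0,T]$, there are $C,\eps_0>0$ such that every discrete flow with $\eps\le\eps_0$ and $A_0=A(0)$ satisfies
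\[
\{d(\cdot,t)>C\omega_U(\eps)\}\subset A_\eps(t)\subset\{d(\cdot,t)>-C\omega_U(\eps)\}\qquad\text{for all }t\in[0,T].
\]
\end{theorem}

In particular, the error in $L^1$ and in the Hausdorff distance is $O(\omega_U(\eps))$. For smooth data this is $O(\eps)$, which is optimal for an approximation that is constant on time intervals of length $\eps$.

\begin{remark}[Regularity of the densities]
The main theorem of \cite{BLS} is stated for $C^1$ densities. Some further condition, such as the Lipschitz bound in Theorem~\ref{thm:classical}, is needed, because classical flows are otherwise not unique. Indeed, let $\alpha\in(0,1)$ and let $\rho_0=\rho_1$ be radial with
\[
(\log\rho)'(R)=-\frac{N-1}{R}-\sgn(R-1)|R-1|^\alpha\qquad\text{near }R=1.
\]
Then the unit ball is a Bayes classifier, and concentric balls evolve by $\dot R=\sgn(R-1)|R-1|^\alpha$. This equation has several solutions with $R(0)=1$, and the scheme cannot converge to all of them. Such a density is compatible with \eqref{eq:semiconcave}, so Theorem~\ref{thm:main} still applies.
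\end{remark}

\begin{remark}[The role of the assumptions]
Condition \eqref{eq:semiconcave} is used only in Proposition~\ref{prop:twotime}. Without it, the limits of discrete flows and of their complements are still set subsolutions, by Theorem~\ref{thm:avoid}(i). The nonnegativity of the extended densities is used only in Proposition~\ref{prop:curvature}, near $\partial\Omega$. It excludes a density which vanishes at a boundary point with nonzero gradient. We do not treat domains with reentrant corners, except in Theorem~\ref{thm:classical}.
\end{remark}

\begin{remark}[The logarithm]
For smooth densities, Theorem~\ref{thm:main} and Proposition~\ref{prop:lower} determine the worst-case error up to a factor $\sqrt{|\log\eps|}$. We expect that the true order is $\sqrt\eps$, but this remains open.
\end{remark}

\section{Properties of the minimizers}\label{sec:minimizers}

In this section we fix a discrete flow and $k\ge1$, and we write $E:=A_k$ and $f:=d_{A_{k-1}}$. After removing a null set we have $E\subset K_k$. We assume that $f$ is finite, since otherwise the statements are trivial or empty. No regularity of $\partial\Omega$ is used. The constants in Lemma~\ref{lem:ball} and Proposition~\ref{prop:curvature} depend only on $N$ and on the densities in the ball under consideration.

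All the information we need comes from removing a piece of $E$.

\begin{lemma}[Removing a subset]\label{lem:remove}
For a Borel set $G\subset E$ let $D^\pm:=E^\pm\setminus(E\setminus G)^\pm$. Then
\begin{equation}\label{eq:remove}
\rho_0(D^+)-\rho_0(G)+\rho_1(G)-\rho_1(D^-)\le\int_Gf\de\rho.
\end{equation}
If $\dist(G,E\setminus G)\ge2\eps$, then
\begin{equation}\label{eq:separated}
\rho_0(G^+\setminus G)\le\int_Gf\de\rho.
\end{equation}
\end{lemma}

\begin{proof}
Comparing $E$ with $E\setminus G$ in \eqref{eq:energy} and using \eqref{eq:per} gives \eqref{eq:remove}. In the separated case $D^+=G^+$, and this set contains almost all of $G$. Almost every point of $D^-$ belongs to $E$, and each lies within $\eps$ of $G$. Hence $D^-\subset G$ up to a null set, and \eqref{eq:separated} follows.
\end{proof}

\begin{lemma}[Exclusion of balls]\label{lem:ball}
There is $C_1\ge1$ with the following property. Let $y\in\Omega$ and $2\eps\le R\le1$, and suppose that $\Omega\cap B(y,R+\eps)$ is star-shaped with respect to $y$. If $f<-C_1\eps/R$ on $\Omega\cap B(y,R)$, then $K_k\cap B(y,R)=\emptyset$.
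\end{lemma}

\begin{proof}
Let $G:=E\cap B(y,R)$ and consider the homotheties
\[
S_0(x):=y+\frac{R-\eps}{R}(x-y),\qquad S_1(x):=y+\frac{R}{R+\eps}(x-y).
\]
For $x\in G$ we have $S_0(x)\in\Omega$ and $x\in B(S_0(x),\eps)\subset B(y,R)$. Since $x\in K_k$, this shows $S_0(G)\subset D^+$.

If $x\in D^-$, then $B(x,\eps)$ meets $G$, so $|x-y|<R+\eps$. Therefore $S_1(x)\in\Omega\cap B(y,R)\cap B(x,\eps)$. The ball $B(x,\eps)$ is disjoint from $\spt E^c$, and hence $S_1(D^-)\subset G$ up to a null set.

Both maps move the points in question by at most $\eps$, and their Jacobians are $1+O(\eps/R)$. As the densities are Lipschitz, a change of variables yields
\[
\rho_0(D^+)\ge\rho_0(G)-C\frac\eps R\Leb(G),\qquad\rho_1(D^-)\le\rho_1(G)+C\frac\eps R\Leb(G).
\]
By \eqref{eq:remove}, $\int_Gf\de\rho\ge-C\frac\eps R\Leb(G)$. If $C_1$ is large, $G$ must be null.
\end{proof}

The next result is a pointwise form of the Euler--Lagrange inequality. Its error term involves the curvature of the test surface only at the contact point, which will be essential.

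\begin{proposition}[Curvature inequality]\label{prop:curvature}
There is $C_*>0$ with the following property. Let $x\in K_k$, let $\nu$ be a unit vector, let $M$ be a symmetric matrix, and let $\Lambda>0$ satisfy $|M|\le\Lambda\le1/(200\eps)$. Put
\begin{equation}\label{eq:kappa}
\kappa:=\tr(P_\nu M)+\nabla\log\rho(x)\cdot\nu-C_*\eps\|P_\nu MP_\nu\|^2-C_*\omega(\eps)
\end{equation}
and assume:
\begin{itemize}
\item[(a)] $\nu\cdot h\le\Lambda|h|^2$ whenever $x+h\in K_k$ and $|h|\le3\eps$;
\item[(b)] $\nu\cdot h+\frac12M[h]\le o(|h|^2)$ as $h\to0$ with $x+h\in K_k$;
\item[(c)] $x'+\tau e\in\Omega$ whenever $x'\in\Om\cap B(x,3\eps)$, $|e-\nu|\le200\eps\Lambda$, and $0<\tau\le\eps(1+|\kappa|)$.
\end{itemize}
Then there is $x^-\in K_{k-1}$ with
\begin{equation}\label{eq:previous}
|x^--x|\le\eps|\kappa|\qquad\text{and}\qquad\nu\cdot(x^--x)\ge\eps\kappa.
\end{equation}
\end{proposition}

\begin{proof}
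We may assume $x=0$, and we write $B:=B(0,3\eps)$.

\emph{Step 1 (A test function).}
Fix $\eta\in(0,\Lambda]$ and let $M_\eta:=M-\eta I$. By (b) there is $r\in(0,\eps)$ such that $\nu\cdot h+\frac12M_\eta[h]<0$ for all $h\in K_k$ with $0<|h|\le2r$. Define
\[
\phi(h):=\nu\cdot h+\tfrac12M_\eta[h]-8\Lambda(|h|-r)_+^2.
\]
For $|h|\ge2r$ the last term is at most $-2\Lambda|h|^2$. Together with (a), this gives $\phi<0$ on $K_k\cap\overline B\setminus\{0\}$. The gradient of $\phi$ is $18\Lambda$-Lipschitz. Hence on $B$ we have $|\nabla\phi|\ge\frac12$, and the field $e:=\nabla\phi/|\nabla\phi|$ satisfies $|e-\nu|\le200\eps\Lambda$ and $\eps\Lip(e)\le\frac15$. The maps $T_\pm(y):=y\pm\eps e(y)$ are thus bi-Lipschitz on $B$. They are smooth near $0$, with $\nabla T_\pm(0)=I\pm\eps P_\nu M_\eta$.

For $\delta>0$ let $G:=E\cap B\cap\{\phi>-\delta\}$. This set has positive measure because $0\in K_k$, and it shrinks to $\{0\}$ as $\delta\to0$. We take $\delta$ so small that $G\subset B(0,\eps/2)$.

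\emph{Step 2 (The outer strip).}
Let $y\in G$ be a point of density one of $E$. By (c), $T_+(y)\in\Omega$. The point $y$ lies on the boundary of $B(T_+(y),\eps)$, so this ball meets $E$ in positive measure. Each point $y'$ of the ball belongs to $B$ and satisfies $|y'-y|^2<2\eps\,e(y)\cdot(y'-y)$. Therefore
\[
\phi(y')\ge\phi(y)+\Big(\frac{|\nabla\phi(y)|}{2\eps}-9\Lambda\Big)|y'-y|^2\ge\phi(y)>-\delta.
\]
So the ball does not meet $E\setminus G$. We conclude that $T_+(G)\subset D^+$ up to a null set.

\emph{Step 3 (The inner strip).}
Let $x'\in D^-$. The ball $B(x',\eps)$ meets $G$, so its closure lies in $B$. Let $y$ maximize $\phi$ on this closure. Then $\phi(y)>-\delta$, and $y=x'+\eps e(y)$ because $\nabla\phi\ne0$. By (c), $y\in\Omega$. Almost all of $B(x',\eps)\cap\Omega$ belongs to $E$, so $E$ has lower density at least $\frac12$ at $y$. Hence $y$ belongs either to $G$ or to the null set of points outside $E$ at which $E$ has positive lower density. Since $x'=T_-(y)$ and $T_-$ is Lipschitz, $D^-\subset T_-(G)$ up to a null set. The extension of $\rho_1$ is nonnegative, and so $\rho_1(D^-)\le\int_{T_-(G)}\rho_1\de y$.

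\emph{Step 4 (Conclusion).}
We insert Steps 2 and 3 in \eqref{eq:remove}, change variables, and divide by $\Leb(G)$. Then we let $\delta\to0$ and afterwards $\eta\to0$. With $M':=P_\nu MP_\nu$ we have $\det(I\pm\eps P_\nu M)=\det(I\pm\eps M')$, and we obtain
\[
\rho(0)f(0)\ge\rho_0(\eps\nu)\det(I+\eps M')-\rho_0(0)+\rho_1(0)-\rho_1(-\eps\nu)\det(I-\eps M').
\]
Since $\eps|M'|\le1$, the right-hand side equals
\[
\eps\big(\rho(0)\tr M'+\nabla\rho(0)\cdot\nu\big)+O\big(\eps^2\|M'\|^2+\eps\omega(\eps)\big).
\]
Thus $f(0)\ge\eps\kappa$ for a suitable $C_*$. If $\kappa\le0$, this gives $\dist(0,K_{k-1})\le\eps|\kappa|$, and a nearest point of $K_{k-1}$ satisfies \eqref{eq:previous}. If $\kappa>0$, then $B(0,\eps\kappa)$ is disjoint from $\spt A_{k-1}^c$. By (c), the points $\tau\nu$ with $0<\tau<\eps\kappa$ lie in $\Omega$, and hence in $K_{k-1}$. We can take $x^-:=\eps\kappa\nu$.
\end{proof}

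\section{Convergence of the scheme}\label{sec:convergence}

The following result is the core of the paper.

\begin{theorem}[Consistency and avoidance]\label{thm:avoid}
Let Assumptions~\ref{ass:domain} and~\ref{ass:densities} hold.
\begin{itemize}
\item[(i)] Let $\eps_j\to0$, and for each $j$ let $(A^j_k)_k$ be a discrete flow with budget $\eps_j$ starting from the same set $A_0$. Let $F$ be the set of all cluster points of sequences $(x_j,k_j\eps_j)$ with $x_j\in\spt A^j_{k_j}$. Then $F$ is a set subsolution and $F(0)\subset\spt A_0$.
\item[(ii)] For every $T>0$ there is $C_T\ge1$ with the following property. Let $C_T\delta_\eps\le\sigma\le1$. If a discrete flow with budget $\eps$ and a set subsolution $F$ satisfy $\dist(\spt A_0,F(0))\ge\sigma$, then
\[
\dist(\spt A_\eps(t),F(t))\ge\sigma/C_T\qquad\text{for all }t\in[0,T].
\]
\end{itemize}
\end{theorem}

Parts (i) and (ii) are proved in Sections~\ref{sec:consistency} and~\ref{sec:avoidance}. We first deduce the main theorem, with the help of two standard facts.

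\begin{lemma}[Level sets]\label{lem:levels}
A decreasing intersection of set subsolutions is a set subsolution. An upper semicontinuous function $u$ is a subsolution if and only if $\{u\ge\ell\}$ is a set subsolution for every $\ell\in\R$.
\end{lemma}

\begin{proof}
Let $F_j\downarrow F$, and let $\phi$ be admissible at a strict local minimum point of $\phi|_F$. This point is a limit of local minimum points of $\phi|_{F_j}$, and \eqref{eq:sub} passes to the limit because $\Ham$ is upper semicontinuous.

Let $u$ be a subsolution and put $\theta_j(a):=-e^{-j(a-\ell)}/j$. We have $\Ham(x,\lambda p,\lambda X+\lambda'p\otimes p)=\lambda\Ham(x,p,X)$ for $\lambda>0$ and $\lambda'\in\R$. Composing test functions with $\theta_j^{-1}$ therefore shows that $\theta_j(u)$ is a subsolution. The functions $\theta_j(u)$ are negative, tend to $0$ on $F:=\{u\ge\ell\}$, and tend to $-\infty$ locally uniformly off $F$. Hence a strict local minimum point of $\phi|_F$ is a limit of local maximum points of $\theta_j(u)-\phi$, and we conclude as before. Conversely, if $u-\phi$ has a local maximum at $(x,t)$, then the restriction of $\phi$ to $\{u\ge u(x,t)\}$ has a local minimum there.
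\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1 (Comparison).}
Let $F$ and $G$ be set subsolutions with $F(0)\cap G(0)=\emptyset$. Choose $\sigma\in(0,1]$ with $2\sigma\le\dist(F(0),G(0))$, and start a discrete flow from $A_0:=\{x\in\Omega\st\dist(x,F(0))<\sigma\}$. We apply Theorem~\ref{thm:avoid}(ii) to this flow and to its complement. For any $t$ and small $\eps$, we find that $G(t)$ is disjoint from $\spt A_\eps(t)$ and that $F(t)$ is disjoint from $\spt A_\eps(t)^c$. These supports cover $\Om$, so $F\cap G=\emptyset$.

If $u$ and $\tilde u$ are solutions with the same initial value, we apply this to $\{u\ge\ell\}$ and $\{\tilde u\le\ell'\}$ for all $\ell'<\ell$. It follows that $u\le\tilde u$, which proves uniqueness.

\emph{Step 2 (Existence).}
For $\ell\in\R$ choose discrete flows starting from $\Omega\cap\{u_0>\ell\}$, with budgets $\eps_j\to0$. Let $F_\ell$ and $G_\ell$ be the set subsolutions which Theorem~\ref{thm:avoid}(i) associates with these flows and with their complements. Then
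\[
F_\ell\cup G_\ell=\Om\times[0,\infty),\qquad F_\ell(0)\subset\{u_0\ge\ell\},\qquad G_\ell(0)\subset\{u_0\le\ell\}.
\]
By Step 1, $F_\ell\cap G_{\ell'}=\emptyset$ for $\ell'<\ell$. Hence $F_\ell$ decreases and $G_\ell$ increases in $\ell$. Moreover, $F_\ell=\emptyset$ for $\ell>\max u_0$ and $G_\ell=\emptyset$ for $\ell<\min u_0$. The function $u(x,t):=\sup\{\ell\st(x,t)\in F_\ell\}$ is thus bounded, has initial value $u_0$, and satisfies
\[
\{u\ge\ell\}=\bigcap_{\ell'<\ell}F_{\ell'},\qquad\{u\le\ell\}=\bigcap_{\ell'>\ell}G_{\ell'}.
\]
These sets are closed, so $u$ is continuous. By Lemma~\ref{lem:levels} it is a viscosity solution.

\emph{Step 3 (The error bound).}
Let $\sigma:=C_T\delta_\eps$, which is at most $1$ for small $\eps$, and let $L:=1+\Lip(u_0)$. The set $F:=\{u\le-L\sigma\}$ is a set subsolution. Since $\spt A_0\subset\{u_0\ge0\}$, we have $\dist(\spt A_0,F(0))\ge\sigma$. By Theorem~\ref{thm:avoid}(ii), $\spt A_\eps(t)\subset\{u(\cdot,t)>-L\sigma\}$ for $t\le T$. The same argument for the complements and $\{u\ge L\sigma\}$ gives the other inclusion in \eqref{eq:main}.
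\end{proof}

\subsection{Inward directions}

We collect the geometric facts needed to check hypothesis (c) of Proposition~\ref{prop:curvature}. Put $\Gamma:=3+700/r_0$.

\begin{lemma}[A boundary weight]\label{lem:weight}
There are $r_1>0$ and a smooth function $w:\R^N\to[1,2]$ with bounded derivatives such that the following hold.
\begin{itemize}
\item[(i)] $\nabla w(x)\cdot n\le-\Gamma$ for all $x\in\partial\Omega$ and $n\in\Nor(x)$.
\item[(ii)] Let $0<r\le r_1$, let $x,y\in\Om$ satisfy $|x-y|\le r$, and let $\lambda\in[r^2/32,r^2]$ and $|\xi-\nabla w(y)|\le1$. Then $(1-\theta)x+\theta(y+\lambda\xi)\in\Omega$ for all $\theta\in(0,1]$.
\item[(iii)] Let $x_0\in\Om$ and let $\nu$ be a unit vector with $\nu\cdot n<0$ for all $n\in\Nor(x_0)$. Then there is $\eta>0$ such that $x+\tau e\in\Omega$ whenever $x\in\Om\cap B(x_0,\eta)$, $|e-\nu|<\eta$, and $0<\tau<\eta$.
\end{itemize}
\end{lemma}

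\begin{proof}
(i) Let $\varphi$ be the standard mollifier. It satisfies $\nabla\varphi(x)=-\zeta(x)x$, where $\zeta\ge0$ is bounded, vanishes outside $B(0,1)$, and is bounded below on $B(0,\frac12)$. For small $\eta>0$ let $w:=1+\eta^{-N}\varphi(\cdot/\eta)*\one_\Omega$. Then
\[
\nabla w(x)\cdot n=\eta^{-N-2}\int_\Omega\zeta\Big(\frac{x-y}{\eta}\Big)(y-x)\cdot n\de y.
\]
By \eqref{eq:reach}, $(y-x)\cdot n\le\eta^2/(2r_0)$ on $\Omega\cap B(x,\eta)$. Since $\Omega$ is Lipschitz, $\Leb(\Omega\cap B(x,\eta/2))\ge c\eta^N$. If $c'>0$ is small, at most half of this measure lies in the slab $\{|(y-x)\cdot n|\le c'\eta\}$. For small $\eta$, we have $(y-x)\cdot n<-c'\eta$ on the rest. Therefore $\nabla w(x)\cdot n\le C-c/\eta$, and we fix $\eta$ so that this is at most $-\Gamma$.

(ii) We show that $\gamma:=(1-\theta)x+\theta(y+\lambda\xi)$ lies in $\Om$ whenever $|\xi-\nabla w(y)|\le2$. The claim then follows by varying $\xi$, because $\Omega$ is the interior of $\Om$. Suppose that $\gamma\notin\Om$. Let $z$ be a nearest point of $\Om$ and let $n:=(\gamma-z)/|\gamma-z|\in\Nor(z)$. If $r_1$ is small, then $|\gamma-x|\le2\theta r$, and so $|z-x|\le4\theta r$, $|z-y|\le5r$, and $|\xi-\nabla w(z)|\le3$. By \eqref{eq:reach} and (i),
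\[
0<(1-\theta)(x-z)\cdot n+\theta(y-z)\cdot n+\theta\lambda\,\xi\cdot n\le\theta r^2\Big(\frac{41}{2r_0}-\frac{\Gamma-3}{32}\Big)<0,
\]
which is a contradiction.

(iii) Again it suffices to prove membership in $\Om$. Suppose that $x_j+\tau_je_j\notin\Om$, where $\Om\ni x_j\to x_0$, $e_j\to\nu$, and $\tau_j\downarrow0$. With nearest points $z_j$ and normals $n_j$ as above,
\[
0<(x_j-z_j)\cdot n_j+\tau_je_j\cdot n_j\le C\tau_j^2+\tau_je_j\cdot n_j.
\]
A cluster point $n$ of $(n_j)$ belongs to $\Nor(x_0)$ and satisfies $\nu\cdot n\ge0$, contrary to the assumption.
\end{proof}

\begin{lemma}[Speed of propagation]\label{lem:speed}
There are $c_1,r_2>0$ such that, for every discrete flow, every $y_0\in\Om$, and $0<r\le r_2$,
\[
K_k\cap B(y_0,r)=\emptyset\quad\Longrightarrow\quad K_{k+i}\cap B(y_0,r/4)=\emptyset\quad\text{for }0\le i\eps\le c_1r^2.
\]
In particular, for small $\eps$ and all $k\ge1$,
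\begin{equation}\label{eq:onestep}
\dist(x,K_{k-1})\le C\sqrt\eps\qquad\text{for all }x\in K_k.
\end{equation}
\end{lemma}

\begin{proof}
Let $c_1:=1/(8C_1)$ and $y:=y_0+r^2\nabla w(y_0)$. We choose $r_2\le\min\{r_1,1\}$ so small that $|y-y_0|\le r/8$. We may assume $\eps\le c_1r^2$, so that $\eps\le r/8$. By Lemma~\ref{lem:weight}(ii), the set $\Omega\cap B(y,R+\eps)$ is star-shaped with respect to $y\in\Omega$ for every $R\le3r/4$.

Let $R_i:=3r/4-2C_1i\eps/r$. Then $R_i\ge r/2$ for $i\eps\le c_1r^2$, and $K_k$ is disjoint from $B(y,R_0)$. If $K_{k+i-1}$ is disjoint from $B(y,R_{i-1})$, then $d_{A_{k+i-1}}<-2C_1\eps/r\le-C_1\eps/R_i$ on $\Omega\cap B(y,R_i)$. By Lemma~\ref{lem:ball}, $K_{k+i}$ is disjoint from $B(y,R_i)$, which contains $B(y_0,r/4)$. The first claim follows by induction. For \eqref{eq:onestep} take $y_0=x$, $i=1$, and $r^2=\eps/c_1$.
\end{proof}

\subsection{Consistency}\label{sec:consistency}

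The argument follows the pattern of \cite{BSoug}, with vanishing gradients treated as in \cite{BG}.

\begin{proof}[Proof of Theorem~\ref{thm:avoid}(i)]
The set $F$ is closed. Lemma~\ref{lem:speed} implies $F(0)\subset\spt A_0$. It also shows that if $(x_0,t_0)\in F$ and $t_0>0$, then
\begin{equation}\label{eq:past}
F(t_0-c_1r^2/2)\cap\overline{B(x_0,r)}\ne\emptyset\qquad\text{for all small }r>0.
\end{equation}
Let $\phi$ be admissible at $(x_0,t_0)$, and let this point be the only minimum point of $\phi$ on $F\cap O$, where $O$ is a compact neighborhood of it.

\emph{Step 1 (Nonvanishing gradient).}
Suppose that $\nabla\phi(x_0,t_0)\ne0$. Along a subsequence, $\phi$ attains its minimum over $O\cap\bigcup_k(\spt A^j_k\times\{k\eps_j\})$ at points $(x_j,t_j)=(x_j,k_j\eps_j)$ which converge to $(x_0,t_0)$. Evaluating all derivatives at $(x_j,t_j)$, we put $\nu:=-\nabla\phi/|\nabla\phi|$ and $M:=-\nabla^2\phi/|\nabla\phi|$. Hypotheses (a) and (b) of Proposition~\ref{prop:curvature} hold with $\Lambda$ independent of $j$. For large $j$, hypothesis (c) follows from admissibility and Lemma~\ref{lem:weight}(iii). The numbers in \eqref{eq:kappa} are bounded and satisfy $|\nabla\phi|\kappa=-\Ham(x_j,\nabla\phi,\nabla^2\phi)+o(1)$. By minimality and \eqref{eq:previous},
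\[
0\le\phi(x^-,t_j-\eps_j)-\phi(x_j,t_j)\le-\eps_j\big(\partial_t\phi+|\nabla\phi|\kappa\big)+O(\eps_j^2).
\]
Dividing by $\eps_j$ and passing to the limit gives \eqref{eq:sub}.

\emph{Step 2 (Vanishing gradient).}
Suppose that $\nabla\phi(x_0,t_0)=0$. Then $x_0\in\Omega$ by admissibility. Let $\vartheta(\xi)$ be the minimum of $\phi(x-\xi,t)$ over $(x,t)\in F\cap O$. The minimum points tend to $(x_0,t_0)$ as $\xi\to0$. If for arbitrarily small $\xi$ there is a minimum point with nonzero spatial gradient, then Step 1 applies there, and \eqref{eq:sub} follows in the limit.

Otherwise $\vartheta(\xi')\le\vartheta(\xi)+O(|\xi'-\xi|^2)$ uniformly for small $\xi$ and $\xi'$, so $\vartheta$ is constant near $0$. Thus $\phi(x-\xi,t)\ge\phi(x_0,t_0)$ for all $(x,t)\in F\cap O$ and all small $\xi$. Taking $(x,t)=(x_0,t_0)$ gives $\nabla^2\phi(x_0,t_0)\ge0$. Taking the points in \eqref{eq:past} and $\xi=x-x_0$ gives $\partial_t\phi(x_0,t_0)\le0$. Together these imply \eqref{eq:sub}.
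\end{proof}

\subsection{An inequality in two time variables}

We fix a discrete flow and a set subsolution $F$. With the weight from Lemma~\ref{lem:weight} we define
\[
g(z,x):=\frac{|z-x|^2}{2w(x)},\qquad
\Xi(x,y):=\min_{z\in\R^N}\big(g(z,x)+g(z,y)\big)=\frac{|x-y|^2}{2(w(x)+w(y))}.
\]
Then $\frac18|x-y|^2\le\Xi(x,y)\le\frac14|x-y|^2$. The quantity we study is
\[
Z_k(s):=\min\{\Xi(x,y)\st x\in K_k,\ y\in F(s)\}\in[0,\infty],
\]
which is lower semicontinuous in $s$. We begin with two rough bounds.

\begin{lemma}\label{lem:rough}
There is $C_2\ge1$ such that, for small $\eps$ and $0\le s\le s'$,
\begin{align}
Z_k(s')&\ge Z_k(s)-C_2(s'-s)&&\text{for }k\ge0,\label{eq:rough-s}\\
Z_{k-1}(s)&\le4Z_k(s)+C_2\eps&&\text{for }k\ge1.\label{eq:rough-k}
\end{align}
\end{lemma}

\begin{proof}
The second bound follows from \eqref{eq:onestep}. For the first, we may assume $Z_k(s')<\infty$. Fix $x\in K_k$. For $y\in\partial\Omega$, $n\in\Nor(y)$, and $W:=w(x)+w(y)\le4$, we have
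\[
W\,\nabla_y\Xi(x,y)\cdot n=(y-x)\cdot n-\frac{|x-y|^2}{2W}\nabla w(y)\cdot n\ge|x-y|^2\Big(\frac\Gamma8-\frac1{2r_0}\Big)\ge0.
\]
Hence, for $\eta\in(0,1)$, the function
\[
\phi(y,t):=\Xi(x,y)-\eta w(y)+C_2t+\frac{\eta}{s'+1-t}
\]
is admissible at every point with $0<t<s'+1$. Its spatial derivatives on $\Om$ are bounded independently of $C_2$, so it violates \eqref{eq:sub} if $C_2$ is large. Its minimum over $F\cap\{s\le t<s'+1\}$ is therefore attained at $t=s$. We compare with the points of $F(s')$, let $\eta\to0$, and minimize over $x$.
\end{proof}

The next lemma transfers second-order information from an intermediate point $z$ to a nearest point $x$. The term $\frac14\|XP_p\|^2$ is the gain described in the introduction.

\begin{lemma}[Transfer of second derivatives]\label{lem:transfer}
There are $c,C>0$ with the following property. Let $x\in\Om$ and $z\in\R^N$, and put
\[
p:=\frac{z-x}{w(x)},\qquad q:=p+\tfrac12|p|^2\nabla w(x).
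\]
Suppose that $0<|p|\le c$, and let $X$ be a symmetric matrix with $|X|\le2$. Then there are a matrix $L$ and a symmetric matrix $M$ with $|M|\le C$ such that, as $h\to0$,
\begin{equation}\label{eq:transfer}
g(z+Lh,x+h)-\Big(g(z,x)+p\cdot Lh+\tfrac12X[Lh]\Big)\le-q\cdot h-\tfrac12M[h]+o(|h|^2),
\end{equation}
and
\begin{equation}\label{eq:gain}
\tr(P_qM)\ge\tr(P_pX)+\tfrac14\|XP_p\|^2-C|p|^2,\qquad\|P_qMP_q\|\le C\|XP_p\|+C|p|^2.
\end{equation}
\end{lemma}

\begin{proof}
With $w$ and its derivatives evaluated at $x$, Taylor's formula gives
\[
g(z+l,x+h)=g(z,x)+p\cdot l-q\cdot h+\tfrac12Q(l,h)+o(|l|^2+|h|^2),
\]
where
\[
Q(l,h):=\frac1w\big|l-h-(\nabla w\cdot h)p\big|^2-\frac{|p|^2}{2}\nabla^2w[h].
\]
Since $|q-p|\le C|p|^2$, there is an orthogonal matrix $R$ with $Rq/|q|=p/|p|$ and $|R-I|\le C|p|$. Let $L:=(I+\frac14X)R$. Using $w\ge1$ and $|X|\le2$, we get
\[
Q(Lh,h)\le\tfrac18|XRh|^2+C'|p|^2|h|^2,\qquad X[Lh]\ge X[Rh]+\tfrac38|XRh|^2.
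\]
So \eqref{eq:transfer} holds with $M:=R^T(X+\frac14X^2)R-C'|p|^2I$. The estimates \eqref{eq:gain} follow from $RP_qR^T=P_p$ and $\tr(P_pX^2)=\|XP_p\|^2$.
\end{proof}

We also use two classical facts on semiconcave functions \cite[Theorem A.2 and Lemma A.3]{CIL}. By Alexandrov's theorem, such a function has a second-order Taylor expansion at almost every point. By Jensen's lemma, if it has a strict local minimum at $\hat z$, then for every $\eta>0$ the following set has positive measure: the set of points in $B(\hat z,\eta)$ at which some perturbation of the function by a linear function of slope at most $\eta$ has a local minimum.

\begin{proposition}[Two-time inequality]\label{prop:twotime}
There are $C_0\ge1$ and $c_0\in(0,\frac18]$, depending only on $\Omega$ and the densities, with the following property. Let $k\ge1$ and $s>0$, and suppose that $Z:=Z_k(s)$ satisfies
\begin{equation}\label{eq:range}
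C_0\big(\eps+\omega(\eps)^2\big)\le Z\le c_0.
\end{equation}
Let $m$ be a $C^2$ function with $m\le Z_k$ near $s$ and $m(s)=Z$. Then there is $v\in[-C_0,C_0]$ with
\begin{equation}\label{eq:twotime}
\frac{Z_k(s)-Z_{k-1}(s)}{\eps}\ge v+c_0v^2\qquad\text{and}\qquad m'(s)\ge-v-C_0Z.
\end{equation}
\end{proposition}

\begin{proof}
The constants $C$ in this proof do not depend on $C_0$ and $c_0$. By \eqref{eq:range}, we can make $Z$ and $\eps/Z$ as small as needed, and we have $\eps+\omega(\eps)^2\le Z$.

\emph{Step 1 (The intermediate point).}
After subtracting $(\cdot-s)^2$ from $m$, we may assume that $m<Z_k$ on $J\setminus\{s\}$, where $J\subset(0,\infty)$ is a compact interval with $s$ in its interior. Define
\[
a(z):=\min_{x\in K_k}g(z,x),\qquad b(z):=\min_{t\in J,\ y\in F(t)}\big(g(z,y)-m(t)\big).
\]
The functions $a-\frac12|\cdot|^2$ and $b-\frac12|\cdot|^2$ are concave, and $a+b$ attains its minimum value $0$ at some $\hat z$. We apply Jensen's lemma to $a+b+|\cdot-\hat z|^4$. This gives points $z_j\to\hat z$ at which both $a$ and $b$ have second-order expansions, with gradients $p_j,p_j'$ and Hessians $X_j,Y_j$, such that
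\[
p_j+p_j'\to0,\qquad X_j+Y_j\ge-o(1)I,\qquad X_j,Y_j\le I.
\]
Here and below $o(1)$ refers to $j\to\infty$. In particular, $|X_j|,|Y_j|\le2$ for large $j$.

Let $x_j$ and $(y_j,s_j)$ attain the minima in $a(z_j)$ and $b(z_j)$. Then $p_j=(z_j-x_j)/w(x_j)$ and $p_j'=(z_j-y_j)/w(y_j)$. Along a subsequence, $x_j,y_j,p_j,X_j,Y_j$ converge to limits $x,y,p,X,Y$, and $X+Y\ge0$. Since $a(\hat z)+b(\hat z)=0$, we must have $s_j\to s$, $y\in F(s)$, and $\Xi(x,y)=Z$. With $W:=w(x)+w(y)\in[2,4]$, it follows that
\[
y-x=Wp,\qquad Z=\tfrac W2|p|^2,\qquad|p|^2\le Z\le2|p|^2.
\]
We apply Lemma~\ref{lem:transfer} to $(x_j,z_j,X_j)$ and to $(y_j,z_j,Y_j)$, and denote the results by $q_j,L_j,M_j$ and $q_j',L_j',M_j'$. The vectors $q_j$ and $q_j'$ converge to limits $q$ and $q'$ with
\begin{equation}\label{eq:targets}
x+Wq=y+Z\nabla w(x),\qquad y+Wq'=x+Z\nabla w(y),\qquad\nabla_x\Xi(x,y)=-q.
\end{equation}
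Moreover, $|q-p|+|q'+p|\le CZ$. We abbreviate $\alpha:=\|XP_p\|\le C$ and put
\[
v_0:=\tr(P_pX)+\nabla\log\rho(x)\cdot p.
\]

\emph{Step 2 (The continuous side).}
For $t\in J$ and $y_j+h\in F(t)$ we have $g(z_j+L_j'h,y_j+h)-m(t)\ge b(z_j+L_j'h)$. By \eqref{eq:transfer}, for every $\eta>0$ the function
\[
\phi(y_j+h,t):=-q_j'\cdot h-\tfrac12M_j'[h]+\eta|h|^2-m(t)
\]
has a local minimum on $F$ at $(y_j,s_j)$. It is admissible there for large $j$. Indeed, by \eqref{eq:targets}, \eqref{eq:reach}, and Lemma~\ref{lem:weight}(i), we have uniformly in $n\in\Nor(y_j)$
\[
Wq_j'\cdot n=(x-y_j)\cdot n+Z\nabla w(y_j)\cdot n+o(1)\le|x-y|^2\Big(\frac1{2r_0}-\frac\Gamma8\Big)+o(1)<0.
\]
Letting $\eta\to0$ in \eqref{eq:sub}, we get $m'(s_j)\ge\tr(P_{q_j'}M_j')+\nabla\log\rho(y_j)\cdot q_j'$. We now use \eqref{eq:gain} and let $j\to\infty$. Together with $X+Y\ge0$ and \eqref{eq:semiconcave}, this yields
\begin{equation}\label{eq:cont}
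m'(s)\ge\tr(P_pY)-\nabla\log\rho(y)\cdot p-CZ\ge-v_0-CZ.
\end{equation}

\emph{Step 3 (Applying the curvature inequality).}
Let $x_j+h\in K_k$. Then $g(z_j,x_j+h)\ge g(z_j,x_j)$, which gives $q_j\cdot h\le C|h|^2$. We also have $g(z_j+L_jh,x_j+h)\ge a(z_j+L_jh)$, which by \eqref{eq:transfer} gives $q_j\cdot h+\frac12M_j[h]\le o(|h|^2)$ as $h\to0$. Thus hypotheses (a) and (b) of Proposition~\ref{prop:curvature} hold at $x_j$ with
\[
\nu_j:=q_j/|q_j|,\qquad M:=M_j/|q_j|,\qquad\Lambda:=C/|p|,
\]
and $\eps\Lambda$ is small. By \eqref{eq:gain}, the numbers $\kappa_j$ defined in \eqref{eq:kappa} satisfy, for large $j$,
\begin{equation}\label{eq:kappabounds}
|\kappa_j|\le C\Big(\frac{\alpha}{|p|}+1\Big),\qquad
|q_j|\kappa_j\ge v_0+\Big(\frac14-\frac{C\eps}{|p|}\Big)\alpha^2-CZ.
\end{equation}
In the second estimate we used $|p|\,\omega(\eps)\le Z$.

To check (c), let $x'\in\Om\cap B(x_j,3\eps)$ and $|e-\nu_j|\le200\eps\Lambda$. By \eqref{eq:targets},
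\[
x'+W|q_j|e=x_j+Wq_j+O(\eps)=y+Z\xi,
\]
where
\[
|\xi-\nabla w(y)|\le C|p|+C\eps/Z+o(1)\le1.
\]
With $r:=2|x-y|\le r_1$ we have $|x'-y|\le r$ and $Z\in[r^2/32,r^2]$. Lemma~\ref{lem:weight}(ii) therefore gives $x'+\tau e\in\Omega$ for $0<\tau\le W|q_j|$. This proves (c), because $\eps(1+|\kappa_j|)\le C\eps/|p|\le W|q_j|$.

\emph{Step 4 (The discrete side).}
Let $x_j^-\in K_{k-1}$ be the point given by Proposition~\ref{prop:curvature}. We expand $\Xi(\cdot,y)$ at $x_j$ and use \eqref{eq:targets} and \eqref{eq:previous} to find
\[
Z_{k-1}(s)\le\Xi(x_j^-,y)\le Z-\eps|q_j|\kappa_j+C\eps^2\kappa_j^2+o(1).
\]
By \eqref{eq:kappabounds}, $\eps\kappa_j^2\le C\alpha^2\eps/Z+CZ$. Since $\eps/Z$ is small, we arrive at
\[
\frac{Z_k(s)-Z_{k-1}(s)}{\eps}\ge v_0+\frac{\alpha^2}{8}-CZ\ge v_0+\frac{v_0^2}{16N}-CZ,
\]
where the last step uses $v_0^2\le2N\alpha^2+CZ$. Let $C'$ be a constant which is valid both here and in \eqref{eq:cont}, and put $v:=v_0-2C'Z$. If $C'Z\le1$, then
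\[
v+\frac{v^2}{32N}\le v_0+\frac{v_0^2}{16N}-C'Z,\qquad m'(s)\ge-v-3C'Z,\qquad|v|\le C.
\]
This proves \eqref{eq:twotime} for large $C_0$ and small $c_0$.
\end{proof}

\subsection{Avoidance}\label{sec:avoidance}

We now linearize \eqref{eq:twotime} by an exponential change of unknown. Outside the range \eqref{eq:range}, the rough bounds of Lemma~\ref{lem:rough} will be enough.

\begin{proof}[Proof of Theorem~\ref{thm:avoid}(ii)]
Since $\eps\le\delta_\eps\le1/C_T$, we may assume that $\eps$ is small. Let
\[
S:=2T+1,\qquad\Theta:=e^{C_0S}\max\{C_2,\,2C_0,\,1/c_0\},\qquad\lambda(\tau):=e^{C_0\eps\tau}/\Theta.
\]
For $\tau\in[0,S/\eps]$ we have $\lambda C_2\le1$, $\lambda C_0\le\frac12$, and $\lambda\le c_0$. On this interval we define
\[
\chi_k(\tau):=\exp\Big(\tau+\frac{\lambda(\tau)}{\eps}Z_k(\eps\tau)\Big).
\]
These functions are lower semicontinuous. By \eqref{eq:rough-s} they are nondecreasing. We put
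\[
\Pi:=\exp\Big(\frac{c_0\sigma^2}{\Theta\eps}\Big),\qquad
Q:=\exp\Big(4C_0\Big(1+\frac{\omega(\eps)^2}{\eps}\Big)+C_2\Big),
\]
and consider the barriers
\[
\beta_k(\tau):=\Pi\frac{\tau^k}{k!}-2Qk\,e^\tau,\qquad\text{which satisfy}\qquad\beta_k'=\beta_{k-1}-2Qe^\tau\quad(k\ge1).
\]

\emph{Step 1 (Comparison with the barriers).}
We claim that $\chi_k\ge\beta_k$ on $[0,S/\eps]$ for $0\le k\le T/\eps$. Since $Z_0(0)\ge\sigma^2/8\ge c_0\sigma^2$, monotonicity gives $\chi_0\ge\Pi=\beta_0$.

Let $k\ge1$, and suppose that the claim holds for $k-1$ but not for $k$. We have $\beta_k(0)<0$. At $\tau=S/\eps$, the bounds $\tau^k/k!\le2^ke^{\tau/2}$ and $\log\Pi\le1/(2\eps)$ give
\[
e^{-\tau}\beta_k(\tau)\le\exp\Big(\frac{1/2+T-S/2}{\eps}\Big)=1\le e^{-\tau}\chi_k(\tau).
\]
Hence $\chi_k-\beta_k$ attains a negative minimum $-\gamma$ at an interior point $\hat\tau$. Let $s:=\eps\hat\tau$ and $Z:=Z_k(s)$. From $\chi_k(\hat\tau)<\beta_k(\hat\tau)\le\Pi e^{\hat\tau}$ we get $Z\le c_0$. We will show that
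\begin{equation}\label{eq:linear}
\beta_k'(\hat\tau)\ge\chi_{k-1}(\hat\tau)-Qe^{\hat\tau}.
\end{equation}
This is impossible, because $\beta_k'=\beta_{k-1}-2Qe^\tau\le\chi_{k-1}-2Qe^\tau$.

Suppose first that $Z<C_0(\eps+\omega(\eps)^2)$. Then \eqref{eq:rough-k} gives $\chi_{k-1}(\hat\tau)\le Qe^{\hat\tau}$. Moreover, $\beta_k'(\hat\tau)\ge0$, because $\beta_k-\gamma$ touches the nondecreasing function $\chi_k$ from below. So \eqref{eq:linear} holds.

Otherwise \eqref{eq:range} is satisfied. The function $m$ defined near $s$ by
\[
\beta_k(\tau)-\gamma=\exp\Big(\tau+\frac{\lambda(\tau)}{\eps}m(\eps\tau)\Big)
\]
touches $Z_k$ from below at $s$. Let $v$ be given by Proposition~\ref{prop:twotime}, and write $\lambda:=\lambda(\hat\tau)$. We have $|\lambda v|\le\frac12$, and $1-a\ge e^{-a-a^2}$ for $|a|\le\frac12$. Therefore
\[
\frac{\beta_k'(\hat\tau)}{\chi_k(\hat\tau)}=1+\lambda\big(m'(s)+C_0Z\big)\ge1-\lambda v\ge e^{-\lambda(v+c_0v^2)}\ge\frac{\chi_{k-1}(\hat\tau)}{\chi_k(\hat\tau)}.
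\]
Again \eqref{eq:linear} holds, and the claim is proved.

\emph{Step 2 (Evaluation on the diagonal).}
Let $t\in[0,T]$, $\tau:=t/\eps$, and $k:=\lfloor\tau\rfloor$. Stirling's bound gives $e^{-\tau}\tau^k/k!\ge e^{-2}(k+1)^{-1/2}$. By Step 1,
\[
\exp\Big(\frac{\lambda(\tau)}{\eps}Z_k(t)\Big)\ge\frac{\Pi}{e^2\sqrt{k+1}}-2Qk.
\]
The right-hand side is at least $\sqrt\Pi$ if $\sqrt\Pi\ge e^2\sqrt{k+1}\,(1+2Qk)$. Taking logarithms and using $k\le T/\eps$, we see that this holds when $\sigma^2$ exceeds a sufficiently large multiple of $\eps|\log\eps|+\omega(\eps)^2$. This is ensured by $\sigma\ge C_T\delta_\eps$ with $C_T$ large. We conclude that
\[
\tfrac14\dist(K_k,F(t))^2\ge Z_k(t)\ge\tfrac12c_0e^{-C_0T}\sigma^2,
\]
which is the assertion after a further increase of $C_T$.
\end{proof}

\subsection{Classical flows}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Constants may now depend on the classical flow. We apply Lemma~\ref{lem:ball} and Proposition~\ref{prop:curvature} only in balls contained in the tube, where $\omega$ can be replaced by $\omega_U$. We may assume $r\le1$. Let $t_k:=k\eps\le T$ and
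\[
m_k:=\inf\{m\ge0\st d(\cdot,t_k)\ge-m\text{ on }K_k\},
\]
so that $m_0=0$. Suppose that $m_{k-1}\le r$ and that $\eps$ is small.

\emph{Step 1 (Localization).}
We have $d(\cdot,t_k)\ge-3r/2$ on $K_{k-1}$. If $-3r\le d(y,t_k)\le-2r$, then $B(y,r/2)$ lies in the tube and is disjoint from $K_{k-1}$. Lemma~\ref{lem:ball} with $R=r/4$ gives $y\notin K_k$. Consequently, $G:=A_k\cap\{d(\cdot,t_k)<-3r\}$ has distance at least $r$ from the rest of $A_k$. Since $d_{A_{k-1}}<0$ on $G$, inequality \eqref{eq:separated} shows that $G$ is null. Hence $m_k\le2r$.

\emph{Step 2 (One step of the scheme).}
Suppose that $m_k>0$, and choose $x\in K_k$ with $d(x,t_k)=-m_k$. Proposition~\ref{prop:curvature} applies with $\nu:=-\nabla d(x,t_k)$, $M:=-\nabla^2d(x,t_k)$, and a fixed $\Lambda$. Let $\bar x$ be the projection of $x$ onto $\partial A(t_k)$. The functions $\nabla d$ and $\partial_td$ take the same values at $x$ and $\bar x$, while $\Delta d$ and $\nabla\log\rho$ differ by at most $Cm_k$. Using the equation at $\bar x$, we obtain
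\[
|\kappa|\le C,\qquad\kappa\ge-\partial_td(x,t_k)-Cm_k-C\omega_U(\eps).
\]
With $x^-$ from \eqref{eq:previous}, it follows that
\begin{align*}
m_{k-1}\ge-d(x^-,t_{k-1})&\ge-d(x^-,t_k)+\eps\,\partial_td(x,t_k)-C\eps\omega_U(\eps)\\
&\ge m_k+\eps\kappa+\eps\,\partial_td(x,t_k)-C\eps\omega_U(\eps)\\
&\ge(1-C\eps)m_k-C\eps\omega_U(\eps).
\end{align*}
The resulting inequality between $m_{k-1}$ and $m_k$ is trivial if $m_k=0$.

By induction and Gronwall's lemma, $m_k\le C\omega_U(\eps)\le r$ for all $k\le T/\eps$. Since $\partial_td$ is bounded on the tube, this gives the second inclusion for all $t\le T$. The same proof applies to the complements, with $-d$ in place of $d$, and gives the first inclusion.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Since $\rho_0=\rho_1$, every set is a Bayes classifier. We take
\[
A_0:=\bigcup_{j\ge2}\{x\in\Omega\st|x_1-2^{-j}|<4^{-j}\}.
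\]

\emph{Step 1 (The continuous flow is stationary).}
For closed $I\subset[0,1]$, the set $F:=\{x\in\Om\st x_1\in I\}\times[0,\infty)$ is a set subsolution. Indeed, let $\phi$ be admissible at a local minimum point $(x,t)$ of $\phi|_F$. Then $0<x_i<1$ for all $i\ge2$, since otherwise $\phi$ would decrease along an inward coordinate direction in $F$. Hence $\partial_t\phi=0$, the gradient $\nabla\phi$ is a multiple of $e_1$, and $\nabla^2\phi\ge0$ on $e_1^\perp$. This gives \eqref{eq:sub}. As $u_0$ depends only on $x_1$, Lemma~\ref{lem:levels} shows that $u(\cdot,t)=u_0$ for all $t$.

\emph{Step 2 (One slab disappears in the first step).}
For small $\eps$ choose $j$ with $r:=4^{-j}\in(\sqrt\eps/8,\sqrt\eps/2]$. Then $2^{-j}$ is of order $\eps^{1/4}$. We take $A_1\subset K_1$ and let $G:=A_1\cap\{|x_1-2^{-j}|<2^{-j}/4\}$. By \eqref{eq:onestep}, $G$ lies within $C\sqrt\eps$ of the hyperplane $\{x_1=2^{-j}\}$, and it has distance at least $2\eps$ from $A_1\setminus G$.

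Consider the lines parallel to $e_1$ which meet $G$ in positive length, and let $a$ be the $(N-1)$-dimensional measure of their cross-section. On almost every such line, $G^+\setminus G$ has length at least $2\eps$, while the integral of $d_{A_0}$ over $G$ is at most $r^2$. So \eqref{eq:separated} yields $\eps a\le r^2a\le\eps a/4$. Therefore $G$ is null.

\emph{Step 3 (It does not reappear).}
By Step 2, $K_1$ has distance at least $2^{-j}/8$ from the slab $\Sigma:=\{x\in\Om\st|x_1-2^{-j}|\le r/2\}$. For small $\eps$ this exceeds $C_T\delta_\eps$. We apply Theorem~\ref{thm:avoid}(ii) to the discrete flow $(A_{k+1})_{k\ge0}$ and the set subsolution $\Sigma\times[0,\infty)$. It shows that $A_\eps(t)\cap\Sigma$ is null for $t\in[\eps,T]$. On the other hand, $u(\cdot,t)\ge r/2>\sqrt\eps/16$ on $\Sigma$.
\end{proof}

\end{document}
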